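\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:sharp}}
\newtheorem*{introC}{Theorem \ref{thm:homology}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\Nbd}{\mathrm{Nbd}}
\newcommand{\shco}{\mathrm{sc}}
\newcommand{\spshco}{\mathrm{sc}^{\mathrm{sp}}}

\title[The sharp bound on trisection genus]{The sharp bound on trisection genus by weighted shadow-complexity}
\author{Claude}
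\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K41, 57Q15; Secondary 57R65.}

\begin{document}
\begin{abstract}
The weighted shadow-complexities $\mathrm{sc}_r$ and the trisection genus $g$ measure the size of two descriptions of a closed $4$-manifold. We prove that the largest trisection genus of a closed $4$-manifold with $\mathrm{sc}_1=k$ is exactly $\max\{k+2,\lceil 3k/2\rceil\}$, and we obtain the optimal bound for every weight $0<r\leq1$. Naoe and Ogawa stated the inequality $g\leq 2+2\mathrm{sc}_r$ for $r\geq1/2$. Our bound strengthens it for $r\geq3/4$, and our extremal examples show that it is false for $r<3/4$. We also prove that $g\leq2+\mathrm{sc}_1$ for simply connected $4$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{shadow} of a closed $4$-manifold $W$, in the sense of Turaev \cite{Tur94}, is a locally flat simple polyhedron $X\subset W$ whose exterior consists of $3$-handles and a $4$-handle. Costantino \cite{Cos06} used the number $c(X)$ of true vertices to define the shadow-complexity and the special shadow-complexity $\spshco$. Naoe and Ogawa \cite{NO25} interpolated between these two invariants. Their \textit{$r$-weighted shadow-complexity} $\shco_r(W)$ is the least value of $c(X)+r\sum_R(1-\chi(R))$, where $R$ runs over the regions of a shadow $X$.

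A \textit{trisection}, in the sense of Gay and Kirby \cite{GK16}, splits $W$ into three $1$-handlebodies around a common surface, and the least genus of that surface is the \textit{trisection genus} $g(W)$. Lower bounds for $g$ can be found in \cite{CT18}, and constructions of trisections from Kirby diagrams in \cite{CC23,Kep21}. The main theorem of \cite{NO25} asserts that
\begin{equation}\label{eq:NO}
g(W)\leq2+2\shco_r(W)
\end{equation}
for all $W$ and all $r\geq1/2$.

In this paper, we find the optimal comparison between the two invariants for $0<r\leq 1$. For $k\in\Z_{\geq0}$, set
\[
\Phi(k)=\max\left\{k+2,\ \left\lceil\tfrac{3k}2\right\rceil\right\}.
\]
Our main result is the following.
\begin{introA}
Every closed $4$-manifold $W$ satisfies $g(W)\leq\Phi(\shco_1(W))$.
\end{introA}
In particular $g\leq\Phi(\spshco)\leq2+\frac32\spshco$, whereas \eqref{eq:NO} gives $2+2\spshco$. The bound is attained at every value of $\shco_1$. The extremal examples also show that the range of $r$ in \eqref{eq:NO} has to be corrected.
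\begin{introB}
\textup{(1)} For any $0<r\leq1$ and $t\geq0$,
\[
\max\{g(W)\mid\shco_r(W)\leq t\}=\Phi(\lfloor t/r\rfloor).
\]
\textup{(2)} The inequality \eqref{eq:NO} holds for all closed $4$-manifolds if and only if $r\geq3/4$.
\end{introB}
For instance, there is a $4$-manifold with fundamental group $(\Z/2\Z)^2$, $\shco_{1/2}=5/2$ and $g=8$. The gap in \cite{NO25} concerns shadows with disconnected singular set (see Remark~\ref{rmk:gap}).

A stronger estimate holds when $b(W)=\dim H_1(W;\Z/2\Z)$ is small.
\begin{introC}
Every closed $4$-manifold $W$ satisfies
\[
g(W)\leq\shco_1(W)+1+\max\{1,b(W)\}.
\]
\end{introC}
Thus $g\leq2+\shco_1\leq2+2\shco_{1/2}$ for simply connected $4$-manifolds. In this case \eqref{eq:NO} is true, and remains true with the contribution of the true vertices halved.

We do not determine the optimal bound for $r>1$. We show in Section~\ref{sec:large} that the best coefficient of $\shco_r$ is then exactly $1$ for simply connected $4$-manifolds, and lies between $6/5$ and $3/2$ in general.

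As in \cite{NO25}, we pass from a shadow to a handle decomposition and then to a trisection. The new ingredient is an ordering of the regions, which allows many handles to be canceled simultaneously. The cancellation along a link diagram is related to the Wirtinger colorings of Blair, Kjuchukova, Velazquez and Villanueva \cite{BKVV}. We construct good orderings in Section~\ref{sec:defect} and turn them into trisections in Section~\ref{sec:tris}.

\section{Preliminaries}
\subsection{Conventions}
\begin{itemize}
\item Manifolds of dimension $3$ and $4$ are compact, connected, oriented and smooth.
\item $\Nbd(A;B)$ is a regular neighborhood of $A$ in $B$, and $kW$ is the connected sum of $k$ copies of $W$.
\item Graphs may have loops and multiple edges. A \textit{cycle} is an embedded circle, and $b_1$ is the first Betti number.
\item Statements of \cite{NO25} are numbered as in its arXiv version.
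\end{itemize}

\subsection{Simple polyhedra and shadows}
A \textit{simple polyhedron} is a compact connected polyhedron $X$ in which the link of each point is a circle, an arc, a theta graph or the complete graph $K_4$. Points of the second type form the \textit{boundary} $\partial X$. Points of the last type are \textit{true vertices}, and points of the last two types form the \textit{singular set} $S(X)$. The components of $X\setminus S(X)$ are the \textit{regions}. A region is obtained from a compact surface by deleting some boundary components. We call all the boundary components of that compact surface the \textit{boundary circles} of the region, and regard them as loops in $S(X)\cup\partial X$.

A simple polyhedron $X$ in a closed $4$-manifold $W$ is a \textit{shadow} if it lies locally in smooth $3$-balls and the exterior of $M=\Nbd(X;W)$ is a $4$-dimensional $1$-handlebody. Then $\pi_1(X)\cong\pi_1(W)$ and $\partial M\cong k(S^1\times S^2)$ for some $k\geq0$. Conversely, every simple polyhedron has locally flat $4$-dimensional thickenings, in which the framings of the internal disk regions can be changed freely \cite{Tur94}. A thickening with boundary $k(S^1\times S^2)$ determines a unique closed $4$-manifold \cite{LP72}.

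If $X$ is not a closed surface, let $c(X)$ be its number of true vertices and set
\[
n(X)=\sum_{R:\text{region}}(1-\chi(R)),\qquad c_r(X)=c(X)+r\,n(X).
\]
The only closed surface that occurs as a shadow is $S^2$ \cite[Lemma 4.5]{NO25}, and one sets $c_r(S^2)=0$. The invariant $\shco_r(W)$ is the minimum of $c_r$ over the shadows of $W$. It is non-decreasing in $r$ and equals $\spshco(W)$ for $r\geq2$ \cite[Proposition 3.2]{NO25}.

If $S^2$ is a shadow of $W$, then $W$ is $S^4$ or $\pm\CP$, and $g(W)\leq1$. In proving upper bounds, we may therefore assume that $X$ is not a closed surface.

\subsection{Trisections}
A \textit{$(g;k_1,k_2,k_3)$-trisection} of $W$ is a decomposition into three $4$-dimensional $1$-handlebodies, of genera $k_1,k_2,k_3$, which meet pairwise in $3$-dimensional handlebodies bounded by a common surface of genus $g$. One has $\chi(W)=2+g-k_1-k_2-k_3$, and the fundamental group of each piece surjects onto $\pi_1(W)$. This gives the following.
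\begin{lemma}[cf.\ Chu and Tillmann \cite{CT18}]\label{lem:lower}
$g(W)\geq\chi(W)-2+3b(W)$.
\end{lemma}

Our trisections come from a standard construction.
\begin{lemma}[\cite{GK16}, {\cite[Proposition 4.2]{MSZ16}}]\label{lem:HK}
Let $W$ be obtained from a $1$-handlebody with boundary $N$ by attaching $2$-handles along a framed link $L\subset N$, then $3$-handles and a $4$-handle. Suppose that $N$ has a Heegaard splitting of genus $g$ in which one handlebody is obtained from $\Nbd(L;N)$ by adding $0$- and $1$-handles. Then $g(W)\leq g$.
\end{lemma}
The link may be empty, since then $W\cong k(S^1\times S^3)$ with $k\leq g$.

\section{Orderings of regions and the defect}\label{sec:defect}
In this section, we define an integer $d(X)$ for a simple polyhedron $X$ that is not a closed surface, and we estimate it combinatorially.

Cut each region $R$ into a disk along $1-\chi(R)$ arcs, as in \cite[Section 3]{NO25}. We take the arcs to be mutually disjoint and to avoid the true vertices, and we denote their union by $\Gamma$. The graph $G=S(X)\cup\partial X\cup\Gamma$ is the $1$-skeleton of a cell decomposition of $X$ with one $2$-cell for each region. Its vertices are the true vertices and the endpoints of $\Gamma$, or a single point if $G$ is a circle. Since $G$ is connected and $\chi(G)=-c(X)-n(X)$, we have
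\begin{equation}\label{eq:b1}
b_1(G)=c_1(X)+1.
\end{equation}

A \textit{sheet} of an edge is a passage of a $2$-cell over it. An edge in $S(X)$ has three sheets, an edge in $\partial X$ has one, and an edge in $\Gamma$ has two, both in the same region. We regard the link of a vertex $v$ as a graph whose vertices are the ends of edges of $G$ at $v$. It is $K_4$, or a possibly subdivided theta graph or arc.

\begin{definition}
Fix a linear ordering of the regions. A region $R$ is \textit{first} (resp.\ \textit{last}) \textit{at} an edge $e$ if exactly one sheet of $e$ belongs to $R$ and all its other sheets belong to later (resp.\ earlier) regions. We give $R$ the \textit{mark} F if it is first at some edge, and the \textit{mark} L if it is last at some edge. Thus $R$ has at most two marks. The \textit{defect} of a set of regions is its cardinality minus its total number of marks. Let $d(X)$ be the minimum, over all orderings, of the defect of the set of all regions.
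\end{definition}

We call an edge \textit{mixed} if it has three sheets belonging to three different regions. Two regions sharing a mixed edge are declared equivalent, and a \textit{class} is a class of the equivalence relation so generated. An edge \textit{points to} $R$ if it has one sheet in $R$ and two sheets in a single other region.

\begin{lemma}\label{lem:class}
Let $C$ be a class and $Q\in C$. Then $C$ has an ordering in which every region other than $Q$ is first or last at a mixed edge.
\end{lemma}
\begin{proof}
Begin with the list consisting of $Q$. As long as the list is not all of $C$, some mixed edge has one or two of its regions outside the list and the rest in the list. Put one of the new regions at the end of the list, and the other, if there is one, at the beginning. They are respectively last and first at this edge, and later steps do not affect this.
\end{proof}
We say that such an ordering is \textit{rooted at} $Q$.

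A non-empty set $B$ of regions is \textit{full} if it is a union of classes and no edge has exactly one sheet in $B$. Let $G_B\subset G$ be the union of the edges having a sheet in $B$. An \textit{exit} of $B$ is an edge of $G_B$ that also has a sheet outside $B$. An exit has two sheets in $B$ and is not mixed, so it points to a region outside $B$. In particular, no region of $B$ is first or last at an exit. Hence the defect of a full set depends only on the ordering within it.

A \textit{leaf} is a disk region whose boundary winds twice around a circle component of $S(X)$. The edges of this circle point to another region $R$, and we say that the leaf is \textit{attached to} $R$.

\begin{lemma}\label{lem:full}
Let $B$ be a full set that does not contain all the regions.
\begin{enumerate}
\item Some exit of $B$ lies on a cycle of $G_B$.
\item Either $b_1(G_B)\geq2$, or $B$ consists of one leaf and $G_B$ is its circle.
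\item If $B'$ is a full set disjoint from $B$, then $G_B\cap G_{B'}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a vertex $v$ of $G_B$, the regions of $B$ determine a non-empty subgraph $\Lambda_v$ of the link of $v$. All its vertices have valence at least $2$, so it contains a cycle.

(1) Exits exist because $X$ and all the links are connected. It suffices to show that the graph formed by the exits has no vertex of valence $1$. If an exit ends at a point that is not a true vertex, the next edge of $S(X)$ meets the same regions and is also an exit. If it ends at a true vertex $v$, then $\Lambda_v$ is a triangle, a square or $K_4$ minus an edge. Each of these has at least two vertices of valence $2$, and those vertices are ends of exits.

(2) The valence of $v$ in $G_B$ is the number of vertices of $\Lambda_v$, which is at least $2$. Hence $G_B$ is a circle if $b_1(G_B)\leq1$. A true vertex in $G_B$ would have valence at least $3$, and so would an endpoint of an arc of $\Gamma$ lying in a region of $B$. Thus $G_B$ is a circle component of $S(X)$ and all regions of $B$ are disks. The existence of an exit shows that $B$ consists of one disk, which winds twice around $G_B$.

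(3) Any two cycles in the link of a vertex meet. A common vertex of $G_B$ and $G_{B'}$ would therefore give a common edge, and this edge would have at least four sheets.
\end{proof}

\begin{proposition}\label{prop:defect}
Suppose that $d(X)\geq2$. Then there are mutually disjoint full sets $B_1,\ldots,B_p$ and an exit $e_i$ of each $B_i$ with the following property. If $q$ is the number of distinct regions to which $e_1,\ldots,e_p$ point, then
\[
d(X)\leq p-q\leq\dim H^1(X;\Z/2\Z).
\]
None of these $q$ regions belongs to $B_1\cup\cdots\cup B_p$.
\end{proposition}
\begin{proof}
Call a full set a \textit{block} if it has an ordering of defect at most $1$. Blocks will always be ordered in this way. Choose a possibly empty family of mutually disjoint blocks $B_1,\ldots,B_p$ whose union is as large as possible. Since $d(X)\geq2$, no block contains all the regions. By Lemma~\ref{lem:full}, we can choose an exit $e_i$ of $B_i$ lying on a cycle $z_i\subset G_{B_i}$. Let $R_i$ be the region to which $e_i$ points. It lies in no $B_j$, since otherwise $e_i$ would have exactly one sheet in $B_j$.

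Choose $I\subset\{1,\ldots,p\}$ with $|I|=q$ such that the regions $R_i$, $i\in I$, are distinct. For each class $C$ outside the chosen blocks, set
\[
I_C=\{i\in I\mid R_i\in C\},\qquad \widehat C=C\cup\bigcup_{i\in I_C}B_i.
\]
For $i\in I_C$, placing $B_i$ before $C$ makes $R_i$ last at $e_i$, and placing it after $C$ makes $R_i$ first at $e_i$. So we can give each of these regions $R_i$ a mark of our choice, independently of the others.

We claim that $\widehat C$ is not full. Lemma~\ref{lem:class} provides $|C|-1$ marks on distinct regions of $C$, and suitable placements of the blocks provide $|I_C|$ marks different from these. The blocks themselves have total defect at most $|I_C|$, so $\widehat C$ has defect at most $1$. If it were full, we could replace the $B_i$, $i\in I_C$, by the block $\widehat C$ and enlarge the union. This proves the claim.

Hence some edge $e_C$ has exactly one sheet in $\widehat C$. As the blocks are full, this sheet belongs to a region $Q_C\in C$. The edge $e_C$ is not mixed, so it either lies in $\partial X$ or has its other two sheets in a single region outside $\widehat C$.

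The sets $\widehat C$ and the blocks $B_i$ with $i\notin I$ partition the regions. Arrange them as consecutive intervals in any order. This already gives $Q_C$ a mark at $e_C$, which does not depend on the ordering within $\widehat C$. Give $C$ an ordering rooted at $Q_C$, so that every region of $C$ has a mark. Then place each $B_i$ with $i\in I_C$ so that $R_i$ has both marks. Now $C$ has defect at most $-|I_C|$, and $\widehat C$ has defect at most $0$. There are $p-q$ remaining blocks, so $d(X)\leq p-q$.

Finally, let $e_i^*$ be the cellular cochain modulo $2$ dual to $e_i$. Its coboundary is dual to the $2$-cell of $R_i$. The cocycles in the span of $e_1^*,\ldots,e_p^*$ therefore form a subspace of dimension $p-q$. By Lemma~\ref{lem:full}(3), we have $e_i^*(z_j)=\delta_{ij}$, so this subspace injects into $H^1(X;\Z/2\Z)$.
\end{proof}

\section{Link diagrams and trisections from shadows}\label{sec:tris}
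In this section, we bound the trisection genus in terms of the defect and prove the theorems stated in the introduction. Let $X$ be a shadow of a closed $4$-manifold $W$, other than $S^2$, and set $M=\Nbd(X;W)$.

\subsection{Shadows to link diagrams}
The cell decomposition of $X$ thickens to a handle decomposition of $M$. Its $0$- and $1$-handles form $M_G=\Nbd(G;W)$. Its $2$-handles are attached along the link $L=X\cap\partial M_G$, which has one component for each region. The framings will play no role in the construction.

For each vertex $v$ of $G$, take a $3$-ball and embed the link of $v$ in its boundary. For each edge $e$, attach a $1$-handle at small disks around the two corresponding vertices of the links, so as to obtain an oriented handlebody $H$. Set $\Sigma=\partial H$. On the annulus of $\Sigma$ corresponding to $e$, draw one strand for each sheet of $e$, joining the edges of the links as prescribed by $X$. There are at most three strands, so at most one crossing is needed on each annulus. We obtain a collection $\mathcal D$ of immersed circles in the Heegaard surface $\Sigma$ of
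\[
\partial(H\times[-1,1])=H_+\cup_\Sigma H_-,
\]
where $H_\pm$ are copies of $H$.

\begin{lemma}\label{lem:diagram}
For every choice of over- and under-crossings on $\mathcal D$, there is a diffeomorphism $H\times[-1,1]\to M_G$ carrying the resulting link to $L$ and preserving the labeling of the components by regions.
\end{lemma}
\begin{proof}
By local flatness, $X$ meets the boundary of a $0$-handle of $M_G$ in a copy of the link of the vertex lying on a $2$-sphere. This agrees with our model. We can match orientations because the reflection in that sphere fixes the graph pointwise.

In both cases, the $1$-handle for an edge amounts to an orientation-reversing gluing of two $3$-balls, each with at most three marked points on its boundary. The two gluings induce the same bijection of marked points. An orientation-preserving diffeomorphism of $B^3$ that fixes at most three marked boundary points is isotopic to the identity relative to them. Hence the two gluings give diffeomorphic pairs.
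\end{proof}

\subsection{Link diagrams to trisections}
\begin{proposition}\label{prop:genus}
$g(W)\leq c_1(X)+1+d(X)$.
\end{proposition}
\begin{proof}
Let $R_1<\cdots<R_f$ be an ordering realizing $d(X)$, and let $K_i$ be the component of $L$ corresponding to $R_i$. Let $U$ and $V$ be the sets of indices of the regions with marks F and L, respectively, so that $d(X)=f-|U|-|V|$. For $i\in U$, choose an edge $u_i$ at which $R_i$ is first. For $i\in V$, choose an edge $v_i$ at which $R_i$ is last. The edges $u_i$ are distinct, and so are the edges $v_i$.

Let $M'$ be the union of $M_G$ and the $2$-handles along the $K_i$ with $i\in U$. The knot $K_i$ runs once over the $1$-handle of $u_i$, and no $K_j$ with $j<i$ runs over it. These pairs can be canceled in decreasing order of $i$, so $M'$ is a $1$-handlebody. Let $L'\subset\partial M'$ be the link of the remaining components and $Y$ its exterior. Thus $Y$ is obtained from the exterior of $L$ in $\partial M_G$ by integral Dehn fillings along the $K_i$ with $i\in U$. We will construct a small handle decomposition of $Y$.

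\smallskip
\noindent\textit{Choice of the diagram.}
On the annulus of each edge $e$, take two disjoint core circles $\alpha_e$ and $\beta_e$ that miss the crossing and meet each strand once. On each $K_i$, choose a point $x_i$ lying on some $\beta_e$ and a point $y_i$ lying on some $\alpha_e$. We require that $x_i\in\beta_{v_i}$ if $i\in V$, and that $y_i\in\alpha_{u_i}$ if $i\in U$.

Choose a continuous function $\tau\colon L\to\R$ that increases strictly from $i$ to $i+\frac12$ along both arcs of $K_i$ from $x_i$ to $y_i$. We may assume that it takes different values on the two branches of each crossing. Using Lemma~\ref{lem:diagram}, we let the branch with the smaller value pass over.

Take a short arc of $L$ around each under-crossing and around each point on a circle $\alpha_e$. We call these the \textit{underarcs}, and the complementary arcs the \textit{overarcs}. The overarcs are mutually disjoint in $\Sigma$ and miss all $\alpha_e$. The underarcs are mutually disjoint and miss all $\beta_e$. Each underarc is crossed, at its center, by exactly one overarc or circle $\alpha_e$. Push the overarcs into $H_+$ and the underarcs into $H_-$, so that $L$ is in bridge position.

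\smallskip
\noindent\textit{A handle decomposition of $Y$.}
The handlebody $H_+\setminus\Int\Nbd(L)$ contains a disk $A_e$ bounded by each $\alpha_e$ and a bridge disk $A_o$ for each overarc $o$. These disks cut it into balls, one for each vertex of $G$. We regard the balls as $0$-handles and the disks as cocores of $1$-handles. The manifold $Y$ is obtained by attaching $2$-handles along the following mutually disjoint curves, and then $3$-handles:
\begin{itemize}
\item $\beta_e$ for each edge $e$;
\item $\beta_w=\partial\Nbd(w;\Sigma)$ for each underarc $w$;
\item the framing curve $\lambda_i$ of $K_i$ for each $i\in U$.
\end{itemize}
Here $\lambda_i$ follows the underarcs of $K_i$ on $\Sigma$ and runs along the tubes around the overarcs of $K_i$, where we put all its twisting.

Define the \textit{level} of $A_o$ to be $\min_o\tau$. Let the level of $A_{u_i}$ be $i+\frac12$ for $i\in U$, and let all other disks $A_e$ have level $0$. We pair certain disks with attaching curves so that
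\begin{itemize}
\item[$(*)$] the curve meets its partner exactly once, and every other disk that it meets has strictly smaller level than the partner.
\end{itemize}

(i) Let $o$ be an overarc of $K_i$ not containing $x_i$. Since $y_i$ lies in an underarc, $\tau$ is monotone on $o$. Let $w$ be the underarc adjacent to the endpoint of $o$ at which $\tau$ is smaller, and pair $A_o$ with $\beta_w$. As $x_i\notin w$, the function $\tau$ keeps decreasing along $w$. Thus $y_i\notin w$, and the overarc at the other end of $w$ has smaller level than $o$. An overarc crossing $w$ has smaller level by our choice of crossings. If $\alpha_{u_j}$ crosses $w$, then $j\leq i$ because $R_j$ is first at $u_j$, and $j\neq i$ because $y_i\notin w$. Its level $j+\frac12$ is therefore less than $i$. Any other $\alpha_e$ has level $0$, so $(*)$ holds.

(ii) For $i\in V$, pair the disk of the overarc containing $x_i$ with $\beta_{v_i}$. This disk has level $i$. All other points of $L$ on $\beta_{v_i}$ belong to components $K_j$ with $j<i$, so $(*)$ holds.

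(iii) For $i\in U$, pair $A_{u_i}$ with $\lambda_i$. They meet only at $y_i$. Every other disk met by $\lambda_i$ has level $0$, or is $A_{u_j}$ with $j<i$, or belongs to an overarc of some $K_j$ with $j\leq i$. All these levels are less than $i+\frac12$, so $(*)$ holds.

\smallskip
\noindent\textit{Cancellation.}
By $(*)$, no curve is used twice, and a paired disk of maximal level meets no paired curve except its partner. Canceling this pair does not change the other paired curves. Hence we can cancel all the pairs, in decreasing order of level.

The surviving $1$-handles correspond to the edges other than the $u_i$, and to the overarcs containing $x_i$ with $i\notin V$. Together with the $0$-handles, they form a handlebody of genus
\[
b_1(G)-|U|+f-|V|=c_1(X)+1+d(X).
\]
Turning the other handles of $Y$ upside down, we see that the complement of this handlebody in $\partial M'$ is obtained from $\Nbd(L')$ by adding $0$- and $1$-handles. Lemma~\ref{lem:HK} completes the proof.
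\end{proof}

\begin{theorem}\label{thm:homology}
Every closed $4$-manifold $W$ satisfies
\[
g(W)\leq\shco_1(W)+1+\max\{1,b(W)\}.
\]
\end{theorem}
\begin{proof}
Take a shadow $X$ with $c_1(X)=\shco_1(W)$. Proposition~\ref{prop:defect} gives $d(X)\leq\max\{1,b(W)\}$, and Proposition~\ref{prop:genus} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:full}, each set $B_i$ in Proposition~\ref{prop:defect} contributes at least $2$ to $b_1(G)$, unless it is a leaf. We control the leaves by using the fact that $\pi_1(\partial M)$ is free.

The $3$-manifold $\partial M$ decomposes along tori into pieces of two kinds. Each region contributes a circle bundle over its compact core. Each component $S$ of $S(X)\cup\partial X$ contributes the exterior of the link $X\cap\partial\Nbd(S;W)$ in $\partial\Nbd(S;W)$. The meridians of this link are fibers of the adjacent circle bundles.

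Suppose that $S$ is the circle of a leaf attached to $R$. The link is then a closed $3$-braid in $S^1\times S^2$. The component in $R$ winds once, and the component in the leaf winds twice. Let $\mu$ and $\lambda$ be a meridian and a longitude of the former, and $\nu$ a meridian of the latter. The first homology of the exterior is generated by $\lambda$ and $\nu$, and a thrice-punctured sphere gives $\mu=\pm2\nu$. Some longitude of the second component bounds a parallel copy of the leaf in $\partial M$. Therefore
\begin{equation}\label{eq:leaf}
\mu=\pm2\nu\quad\text{and}\quad2\lambda\in\Z\nu\qquad\text{in }H_1(\partial M;\Z).
\end{equation}

\begin{lemma}\label{lem:leaf}
If a leaf is attached to $R$, then at most two boundary circles of $R$ run over edges pointing to $R$. In particular, at most two leaves are attached to $R$.
\end{lemma}
\begin{proof}
Suppose that three distinct boundary circles $\gamma_0,\gamma_1,\gamma_2$ run over edges $e_0,e_1,e_2$ pointing to $R$, where $\gamma_0$ is the circle of the leaf. The dual cochains modulo $2$ satisfy $e_i^*(\gamma_j)=\delta_{ij}$, and both $e_0^*+e_2^*$ and $e_1^*+e_2^*$ are cocycles. Hence $\gamma_0$ and $\gamma_1$ are linearly independent in $H_1(X;\Z/2\Z)$.

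Let $T\subset\partial M$ be the circle bundle associated to $R$. The composite $T\to\partial M\to M\simeq X$ is homotopic to the bundle projection. Thus the image of $\pi_1(T)$ in $\pi_1(\partial M)$ is a non-cyclic free group. The fiber generates a cyclic normal subgroup of this image, which must be trivial. So $\mu=0$. Since $H_1(\partial M;\Z)$ is torsion-free, \eqref{eq:leaf} gives $\nu=0$ and $\lambda=0$. But $\lambda$ maps to the non-zero class of $\gamma_0$ in $H_1(X;\Z/2\Z)$, a contradiction.
\end{proof}

One configuration needs a separate argument.
\begin{lemma}\label{lem:exception}
Suppose that a circle component $S$ of $S(X)$ meets three distinct regions $Q_1,Q_2,Q_3$. Suppose also that each of $Q_1$ and $Q_2$ is a pair of pants with two leaves attached, and that $Q_3$ is either of the same kind or a disk. Then $c_1(X)=4$ and $g(W)\leq6$.
\end{lemma}
\begin{proof}
The regions mentioned make up all of $X$. Note that $b(W)=2$ if $Q_3$ is a disk, and $b(W)=3$ otherwise.

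The piece of $\partial M$ associated to $S$ is the product of a pair of pants and a circle. Let $t\in H_1(\partial M;\Q)$ be the class of the circle factor, and $\mu_j$ the class of the fiber over $Q_j$, oriented so that $\mu_1+\mu_2+\mu_3=0$. If $Q_j$ has two leaves, then \eqref{eq:leaf} shows that the first homology of the pieces associated to $Q_j$, its leaves and their circles maps into $\Q\mu_j$. In particular $t\in\Q\mu_1\cap\Q\mu_2$. The pieces are glued in the pattern of a tree, so $\mu_1$ and $\mu_2$ span $H_1(\partial M;\Q)$.

The free group $\pi_1(\partial M)$ surjects onto $\pi_1(M)$, so its rank is at least $b(W)$. It follows that $Q_3$ is a disk, whence $c_1(X)=4$, and that $\mu_1,\mu_2$ are independent. Thus $t=0$ and $\mu_3\neq0$. The framing curve of $Q_3$ is null-homologous in $\partial M$ and has class $t+a\mu_3$ for some $a\in\Z$. Hence $a=0$, which means that the framing is the product framing.

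Consequently, the union of $\Nbd(S;W)$ and the $2$-handle of $Q_3$ is a $4$-ball whose boundary meets $Q_1\cup Q_2$ in a $2$-component unlink. Splitting this ball between the two components expresses $M$ as a boundary connected sum $M_1\natural M_2$. Each $M_j$ is a thickening of an annulus with two leaves attached, a polyhedron with $c_1=1$ and fundamental group $\Z/2\Z$. Each $\partial M_j$ is a connected summand of $\partial M$, hence of the form $k(S^1\times S^2)$. By \cite{LP72}, $W$ is the connected sum of the closed $4$-manifolds determined by $M_1$ and $M_2$. Each has trisection genus at most $3$ by Theorem~\ref{thm:homology}, so $g(W)\leq6$.
\end{proof}

\begin{theorem}\label{thm:main}
Every closed $4$-manifold $W$ satisfies $g(W)\leq\Phi(\shco_1(W))$.
\end{theorem}
\begin{proof}
Set $k=\shco_1(W)$ and take a shadow $X$ with $c_1(X)=k$. If $d(X)\leq1$, then $g(W)\leq k+2$ by Proposition~\ref{prop:genus}. Otherwise, take $B_1,\ldots,B_p$ and $e_1,\ldots,e_p$ as in Proposition~\ref{prop:defect}. Call the $q$ regions to which the $e_i$ point the \textit{heads}, and set $\Delta=p-q\geq d(X)\geq2$. If $2\Delta\leq k-1$, then
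\[
g(W)\leq k+1+\left\lfloor\tfrac{k-1}2\right\rfloor=\left\lceil\tfrac{3k}2\right\rceil.
\]
We may thus assume that $k\leq2\Delta$.

Let $\ell$ be the number of sets $B_i$ consisting of one leaf. Each of these leaves is attached to a head, so $\ell\leq2q$ by Lemma~\ref{lem:leaf}. By \eqref{eq:b1} and Lemma~\ref{lem:full},
\begin{equation}\label{eq:count}
2\Delta+1\geq b_1(G)\geq\sum_{i=1}^pb_1(G_{B_i})\geq2p-\ell=2\Delta+(2q-\ell).
\end{equation}
Hence $\ell=2q-1$ or $\ell=2q$.

Suppose first that $\ell=2q-1$. Then every head has a leaf, and equality holds throughout \eqref{eq:count}. So every cycle of $G$ lies in one of the disjoint graphs $G_{B_i}$. Every edge of $S(X)\cup\partial X$ lies on a cycle. It follows that each boundary circle of a head lies in a single $G_{B_i}$ and consists of exits, which point to that head. By Lemma~\ref{lem:leaf}, each head has at most two boundary circles. If $q=1$, this gives $p\leq2$, contrary to $\Delta\geq2$. If $q\geq2$, some head has two leaves and no further boundary circle. This head and its leaves then make up all of $X$, contrary to the existence of another head.

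Therefore $\ell=2q$, and every head has two of these leaves attached. By Lemma~\ref{lem:leaf}, the only edges pointing to a head are those on the circles of its leaves. Hence $p=2q$ and $\Delta=q\geq2$. Since $X$ is connected, each head also meets a component of $S(X)$ other than the $2q$ circles of these leaves. As $b_1(G)\leq2q+1$, there is exactly one such component $S$, it is a circle, and $b_1(G)=2q+1$. Thus $c(X)=0$ and $n(X)=2q$.

Each head has at least three boundary circles and so contributes at least $2$ to $n(X)$. Hence the heads are pairs of pants and all other regions are disks. The circle $S$ meets all the heads, of which there are at least two, and its edges point to none of them. It must therefore meet three distinct regions. Lemma~\ref{lem:exception} now gives $k=4$ and $g(W)\leq6=\Phi(4)$.
\end{proof}

\subsection{Examples}
We use a known construction of shadows of doubles (cf.\ Martelli \cite{Mar11}). Let $Z$ be a simple polyhedron obtained by attaching $m$ disk regions along the boundary of a compact surface with non-empty boundary, and let $N$ be a thickening of $Z$. Then $N$ is a $1$-handlebody with $m$ $2$-handles attached. Its double $DN$ is obtained by attaching a $2$-handle along a $0$-framed meridian of each of them, then $3$-handles and a $4$-handle \cite[Section 4.6]{GS99}.

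The union of the handles of index at most $2$ is thus a regular neighborhood of the union of $Z$ and $m$ spheres, each meeting one of the disks transversely once. Near such a point, this union is the cone on a Hopf link in a $4$-ball. Replace the cone by a Hopf band, pushed into the ball, together with a standard disk bounded by its core. This does not change the regular neighborhood, and it produces a shadow of $DN$. As a polyhedron, this shadow is $Z$ with a \textit{bubble} on each of the $m$ disks, that is, with a new disk attached along a small circle in each of them.

\begin{proposition}\label{prop:examples}
For every $k\in\Z_{\geq0}$, there is a closed $4$-manifold $W_k$ such that $g(W_k)=\Phi(k)$ and $\shco_r(W_k)=rk$ for all $0\leq r\leq1$.
\end{proposition}
\begin{proof}
We first find $W_k$ with $g(W_k)\geq\Phi(k)$ having a shadow with $c=0$ and $n=k$.

For $k\leq2$, take $W_k=(k+2)\CP$. A sphere with $k+1$ disks attached along parallel circles is such a shadow \cite[Subsection 4.4]{NO25}, and $g(W_k)\geq k+2=\Phi(k)$ by Lemma~\ref{lem:lower}.

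For $k\geq3$, set $a=\lfloor k/2\rfloor$ and $m=\lceil k/2\rceil$. Take a planar surface $P$ with $a+1$ boundary circles. Attach a disk to each of $m$ of these circles by a double covering map, and call the result $Z$. Let $W_k$ be the double of a thickening of $Z$. The shadow constructed above has no true vertices, and its regions are the planar region, $m$ annuli and $2m$ disks. Hence $n=a+m=k$. Moreover, $\chi(W_k)=2\chi(Z)=2(1-a+m)$. The disks have zero boundary modulo $2$, so $b(W_k)=b_1(P)=a$. Lemma~\ref{lem:lower} gives
\[
g(W_k)\geq2(1-a+m)-2+3a=a+2m=\left\lceil\tfrac{3k}2\right\rceil=\Phi(k).
\]

In both cases $\shco_r(W_k)\leq rk$. Since $\Phi$ is strictly increasing, Theorem~\ref{thm:main} forces $\shco_1(W_k)=k$ and $g(W_k)=\Phi(k)$. Finally, $c_r\geq rc_1$ for $r\leq1$, so $\shco_r(W_k)\geq rk$.
\end{proof}

\begin{theorem}\label{thm:sharp}
\textup{(1)} For any $0<r\leq1$ and $t\geq0$,
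\[
\max\{g(W)\mid\shco_r(W)\leq t\}=\Phi(\lfloor t/r\rfloor).
\]
\textup{(2)} The inequality \eqref{eq:NO} holds for all closed $4$-manifolds if and only if $r\geq3/4$.
\end{theorem}
\begin{proof}
(1) If $\shco_r(W)\leq t$, then $\shco_1(W)\leq\lfloor t/r\rfloor$ because $c_r\geq rc_1$. Theorem~\ref{thm:main} gives the upper bound, and $W_{\lfloor t/r\rfloor}$ attains it.

(2) If $r\geq3/4$, then $c_r\geq\frac34c_1$, and so
\[
g(W)\leq\Phi(\shco_1(W))\leq2+\tfrac32\shco_1(W)\leq2+2\shco_r(W).
\]
If $r<3/4$, then $g(W_k)\geq3k/2>2+2rk$ for large $k$.
\end{proof}

\begin{remark}\label{rmk:gap}
(1) The manifold $W_5$ has $\pi_1\cong(\Z/2\Z)^2$, $\chi=4$, $\shco_{1/2}=5/2$ and $g=8$, while \eqref{eq:NO} would give $g\leq7$. The proof of \cite[Lemma 4.2]{NO25} counts $c(X)+1$ edges of $S(X)$ outside a spanning tree. The actual number is $c(X)+s$, where $s$ is the number of components of $S(X)$.

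(2) The values of $\shco_{1/2}$ deduced from \eqref{eq:NO} in \cite[Proposition 4.12]{NO25} concern simply connected manifolds. Theorem~\ref{thm:homology} supplies the inequality needed there.

(3) Equality holds in Theorem~\ref{thm:homology} for $k\CP$ with $k\geq2$, and for $W_k$ with $k$ odd.
\end{remark}

\section{Weights greater than $1$}\label{sec:large}
For $r>1$, Theorems~\ref{thm:homology} and \ref{thm:main} still hold with $\shco_r$ in place of $\shco_1$. The following examples limit any further improvement.

\begin{proposition}\label{prop:large}
Let $m\geq1$ and $r\geq0$.
\begin{enumerate}
\item $\shco_r(m\CP)\leq m+1$, while $g(m\CP)=m$.
\item There is a closed $4$-manifold $W$ with $\shco_r(W)\leq5m+r$ and $g(W)\geq6m+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a Heegaard torus of $S^3$, one meridian disk on one side, and $m+1$ parallel meridian disks on the other. This polyhedron has $m+1$ true vertices and only disk regions. The torus with one disk on each side is a spine of $S^2\times[0,1]$, so it thickens to $S^2\times D^2$. The other $m$ disks are attached along disjoint circles on a $2$-sphere in the boundary, hence along an unlink. Giving them framing $+1$, we obtain a shadow of $m\CP$.

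(2) Let $E$ be the double of a thickening of $\RP$. Then $\chi(E)=2$ and $\pi_1(E)\cong\Z/2\Z$, and $\RP$ with a bubble is a shadow of $E$. Take two copies of this shadow and identify small disks lying in disk regions. The result $F$ is a shadow of $E\#E$ (see \cite[Section 3]{NO25}). It is a Klein bottle with three disks attached along parallel circles, which divide the Klein bottle into two M\"obius bands and two annuli. Set $N=\Nbd(F;E\#E)$.

Let $J$ be the trivalent graph in the Klein bottle formed by the cores of the two M\"obius bands and an arc that joins them and crosses each of the three circles once. It cuts each M\"obius band and each annulus into a disk. Choose a nowhere vanishing normal vector field of the Klein bottle along $J$ that points away from the attached disks at the three crossings. Using it, attach $J\times[0,1]$ to $F$ inside $N$, with $J\times\{0\}=J$ and $J\times\{1\}\subset\partial N$. This creates five true vertices, namely the two vertices of $J$ and the three crossings.

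Now join $m$ copies of $N$ cyclically by $m$ oriented $1$-handles. Each handle runs from the second vertex of $J\times\{1\}$ in one copy to the first vertex in the next. Extend the polyhedron across it by the product of a tripod and an interval. Any matching of the three legs can be realized, and we choose one that does not match the two legs belonging to the joining arcs. A boundary curve arriving along one joining arc then traverses the two loops adjacent to the handle and leaves along the next joining arc. Hence all the added sheets form a single annular region meeting the boundary. (A long boundary region of this kind is also used in \cite{Nao23}.)

All other regions are disks, so the resulting polyhedron has $c=5m$ and $n=1$. It is a shadow of $W=2mE\#(S^1\times S^3)$. Since $\chi(W)=0$ and $b(W)=2m+1$, Lemma~\ref{lem:lower} gives $g(W)\geq6m+1$.
\end{proof}

\begin{remark}
Let $C(r)$ be the infimum of the constants $C$ for which $g-C\shco_r$ is bounded above on closed $4$-manifolds. Theorem~\ref{thm:sharp} gives $C(r)=3/(2r)$ for $0<r\leq1$. For $r>1$, Theorem~\ref{thm:main} and Proposition~\ref{prop:large} give $6/5\leq C(r)\leq3/2$, and we leave the exact value open. For simply connected $4$-manifolds, the corresponding constant is $\max\{1,1/r\}$ for every $r>0$. This follows from Theorem~\ref{thm:homology} and the two families of shadows of $m\CP$ used above.
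\end{remark}

\end{document}
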